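# The Cost of Mismatch in the Reliability Function of the DMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an upper bound on the reliability function of a discrete memoryless channel with positive transition probabilities and a given additive decoding metric. Above the critical rate, and when the outputs have distinct posteriors, the genie-aided bound of Somekh-Baruch is shown to equal the sphere-packing bound on a whole neighborhood of the maximum likelihood metric. Under a rank condition, the new bound is smaller by the square of the mismatch, up to a logarithmic factor. The quadratic order is optimal, and the logarithm is removed for binary-input channels with at least four likelihood ratios. With no rank condition, we determine exactly which metrics attain the matched reliability function between the critical rate and capacity. We also give a single-letter upper bound on the mismatch capacity that is below capacity in cases where the genie-aided bound is not.

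## I. Introduction

Between the critical rate and capacity, the reliability function of a discrete memoryless channel (DMC) with maximum likelihood (ML) decoding equals the sphere-packing bound [3], [4]. Much less is known when the decoder maximizes another additive metric. Random coding gives lower bounds [5], [6], which are not tight in general, even for binary inputs [7]–[9]. Upper bounds have been obtained at zero rate [10], and at positive rates through auxiliary channels [2], [11]. The tightest of the latter is due to Somekh-Baruch [1], who lets an auxiliary receiver hand the decoder a short list of codewords.

These results leave open whether a small mismatch costs anything. Random codes do lose (see [12] for a sensitivity analysis). However, a code can be designed for the metric, and at capacity this can remove the loss entirely [8]. We show that the bound of [1] cannot decide the question, since it ignores all sufficiently small mismatches.

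In this paper we settle the question between the critical rate and capacity, for channels with positive transition probabilities. Theorem 1 bounds the loss of *every* code from below, with the optimal order up to a logarithm. Theorem 2 characterizes the metrics that have no loss. For binary inputs, these are just the metrics equivalent to ML.

The proofs show that a code with nearly the sphere-packing exponent is also a nearly optimal covering code, for all nearby joint types. They use several known ideas:

- good codes have nearly i.i.d. outputs [13];
- Marton's coupling and the blowing-up principle [14];
- the coordinate-by-coordinate comparison of channels [15];
- decorrelation by revealing a few input symbols [16].

Our way of forcing an i.i.d. output resembles posterior matching [17].

Section II states the problem and Section III recalls previous bounds. Section IV presents the results, Section V proves the main theorem, and Section VI concludes. The remaining proofs are in the appendix.

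## II. A Formal Statement of the Problem

Let $W$ be a DMC with finite alphabets $\mathcal X,\mathcal Y$ and with $W(y|x)>0$ for all $x,y$. Let $q:\mathcal X\times\mathcal Y\to\mathbb R$. Every such pair is balanced in the sense of [1]. Functions of $(x,y)$ are extended additively to sequences. The decoder selects a codeword maximizing $q(\mathbf x,\mathbf y)$ and breaks ties uniformly. Logarithms are natural.

Let $E^q(R)$ and $C_q$ be the reliability function and the capacity with metric $q$, and let $E(R)$ and $C$ be their ML versions. Let $E^q(R,P)$ be the largest exponent of the average error probability along a sequence of constant composition codes whose types $P_n$ tend to $P$ and whose rates have lower limit at least $R$. Subsequences of block lengths are allowed. Thus $E^q(R,P)$ bounds the upper limit of the quantity $e_n^q(R,P_n,W)$ of [1]. Define $C_q(P)$ in the same way. By a diagonal argument these suprema are attained. Moreover, $E^q(R)\le E^q(R,P)$ for some $P$, and $C_q\le C_q(P)$ for some $P$.

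By expurgation we may work with the maximal error probability, which does not increase in a subcode. When $P$ is fixed, **we take $\mathcal X$ to be its support**. Indeed, the other letters occupy $o(n)$ positions. A subcode of the same asymptotic rate has them in common positions with common values, and these positions can be deleted.

For a channel $A$ and an input distribution $m$, we write $mA$ for the output distribution. We put $\mathbb E_A\varphi=\sum_{x,y}P(x)A(y|x)\varphi(x,y)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Euclidean inner product and norm. Let $\mathcal N$ be the space of functions $a(x)+b(y)$. On a constant composition code, the decoder is unchanged if $q$ is multiplied by a positive number or shifted by an element of $\mathcal N$.

## III. Previous Bounds and Related Results

The sphere-packing bound [3] states that

$$E^q(R,P)\le E_{sp}(R,P)=\min_{A:\ I(P,A)\le R}D(A\|W|P).$$

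For $0<R<I(P,W)$ the minimum is positive. The minimizer $V$ satisfies $I(P,V)=R$ and

$$V(y|x)=c_x\,W(y|x)^{\frac1{1+\rho}}\,Q(y)^{\frac\rho{1+\rho}},\qquad Q=PV>0,$$

where $-\rho<0$ is the slope of $E_{sp}(\cdot,P)$ at $R$ [3], [18]. Put $i(x,y)=\log[V(y|x)/Q(y)]$, and abbreviate $E_{sp}=E_{sp}(R,P)$. Then

$$\log\frac{W(y|x)}{V(y|x)}=\rho\, i(x,y)-a(x),\qquad \sum_xP(x)a(x)=E_{sp}+\rho R. \tag{1}$$

Hence $\log W-(1+\rho)i\in\mathcal N$, while $i\notin\mathcal N$ because $R>0$. Also, for every channel $A$,

$$D(A\|W|P)=E_{sp}+D(A\|V|P)-\rho(\mathbb E_Ai-R). \tag{2}$$

The critical rate $R_{cr}$ is the least rate at which the convex function $\max_PE_{sp}(R,P)$ has a supporting line of slope $-1$. For $R_{cr}<R<C$ this function equals $E(R)$, and every maximizing $P$ has $\rho\le1$.

The random coding bound [5] is

$$E^q(R,P)\ge\min\big\{D(P_{Y|X}\|W|P)+|I(\tilde X;X,Y)-R|_+\big\}, \tag{3}$$

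where the minimum is subject to $P_X=P_{\tilde X}=P$ and $\mathbb Eq(\tilde X,Y)\ge\mathbb Eq(X,Y)$.

The main theorem of [1] bounds the exponent, for each extension $W_{YZ|X}$ of $W$, by

$$\min_{\substack{P_{XZ}:\,P_X=P\\ I(X;Z)\le R}}\ \max_{P_{U|XZ}}\ \min_{\substack{P_{Y|XZ\tilde X}:\\ \mathbb Eq(\tilde X,Y)\ge\mathbb Eq(X,Y)}}D(P_{YZ|X}\|W_{YZ|X}|P)+I(\tilde X;Y|X,Z),$$

where $X,\tilde X$ are conditionally i.i.d. given $(U,Z)$. Let $\overline E^q(R,P)$ be the infimum over all extensions. The choice $Z=Y$ gives $\overline E^q\le E_{sp}$. Taking $U$ constant gives, as noted in [1],

$$\overline E^q(R,P)\ge\inf\big\{D(P_{Y|X}\|W|P)+I(\tilde X;Y|X,Z)\big\}. \tag{4}$$

Here $X,\tilde X\sim P$ are conditionally i.i.d. given $Z$, with $I(X;Z)\le R$ and $\mathbb Eq(\tilde X,Y)\ge\mathbb Eq(X,Y)$. The capacity bound $\overline C_q$ of [2] is at least the least rate at which the right side of (4) vanishes.

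We use Marton's coupling [14] in the following form. Any law $\nu$ on $\mathcal Y^n$ can be coupled with $Q^n$ so that coordinate $k$ disagrees with probability at most $\sqrt{D_k/2}$. Here $D_k$ is the $k$th term of the chain rule for $D(\nu\|Q^n)$.

## IV. Main Results

### A. The Main Theorem

We measure the mismatch by

$$\varepsilon(q)=\frac{\operatorname{dist}(q,\ \mathcal N+\mathbb R\log W)}{\operatorname{dist}(q,\ \mathcal N)}\in[0,1],$$

with $\varepsilon(q)=0$ for $q\in\mathcal N$. This is the sine of the angle between $q$ and $\log W$ modulo $\mathcal N$.

**Theorem 1.** *Let $0<R<I(P,W)$, and suppose that the rows of $V$ are linearly independent. There are $c,K>0$, depending only on $(W,P,R)$, such that for every $q$ with $\varepsilon=\varepsilon(q)>0$,*

$$E^q(R,P)\le E_{sp}(R,P)-\frac{c\,\varepsilon^2}{\log^K(e/\varepsilon)}. \tag{5}$$

*If $|\mathcal X|=2$ and the likelihood ratio $W(y|0)/W(y|1)$ takes at least four values, then*

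$$E^q(R,P)\le E_{sp}(R,P)-c\,\varepsilon^2. \tag{6}$$

The rank condition always holds for binary inputs. If the rows of $W$ are independent, it holds for all but finitely many $\rho\in(0,1]$, because the minors of $[W(y|x)^{1/(1+\rho)}]$ are analytic in $\rho$.

The order of the loss cannot be improved, as the following consequence of (3) shows.

**Proposition 1.** *If $\rho\le1$ and $q=\log W+f$, then $E^q(R,P)\ge E_{sp}(R,P)-\|f\|_\infty^2$.*

**Proof outline for Theorem 1.** Suppose that a code has exponent $E_{sp}-\delta$. It is then nearly decodable under every noise law close to $V^n$, including laws with memory.

We transmit a random codeword through a channel $B$ near $V$. At each coordinate we correct $B$, using the current posterior, so that the output symbol has law exactly $Q$. A few coordinates are postponed to a later round, which keeps the posteriors close to $P$. After about $\log\log(1/\delta)$ rounds almost none remain.

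We do this twice: for $B=V$, and for a channel whose mean metric is larger by $\varepsilon\sqrt\delta$. The two outputs have the same law. So the codeword sent in the first experiment is beaten by about $n\varepsilon\sqrt\delta$, while decodability limits this margin to about $n\delta$.

### B. When the Sphere-Packing Bound Is Attained

For real $s$, write $x\sim_sx'$ if

$$q(x,y)-q(x',y)-s\log\frac{W(y|x)}{W(y|x')} \tag{7}$$

does not depend on $y$. This is an equivalence relation. Let $[x]_s$ denote the class of $x$. The next theorem needs no rank condition.

**Theorem 2.** *Let $0<R<I(P,W)$. If $E^q(R,P)=E_{sp}(R,P)$, then*

$$\text{for some } s>0,\ [X]_s \text{ is independent of } Y \text{ under } P\times V. \tag{8}$$

*If $\rho\le1$, the converse also holds.*

If the rows of $V$ are independent, (8) forces a single class. In that case it says that $q\in s\log W+\mathcal N$ for some $s>0$.

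**Corollary 1.** *For $R_{cr}<R<C$, we have $E^q(R)=E(R)$ if and only if (8) holds for some maximizer $P$ of $E_{sp}(R,\cdot)$. For binary inputs this happens if and only if $q(x,y)=s\log W(y|x)+a(x)+b(y)$ with $s>0$.*

*Proof.* If $E^q(R)=E(R)$, choose $P$ with $E^q(R)\le E^q(R,P)$. Then $P$ is a maximizer and Theorem 2 applies. Conversely, a maximizer has $\rho\le1$, and the codes in Appendix B exist at every block length. ∎

### C. A Comparison to Previous Results

Let $\pi_y(x)=P(x)V(y|x)/Q(y)$ and $d=\min_{y\ne y'}\|\pi_y-\pi_{y'}\|_1$. Then $d>0$ exactly when no two columns of $W$ are proportional.

**Proposition 2.** *If $\rho<1$, $q=\log W+f$ and $\|f\|_\infty\le(1-\rho^2)d^2/32$, then the right side of (4) is at least $E_{sp}(R,P)$. Hence $\overline E^q(R,P)=E_{sp}(R,P)$.*

Throughout this neighborhood of the ML metric, (5) is therefore strictly tighter than the optimized bound of [1] whenever $\varepsilon(q)>0$ and the rank condition holds. The true exponent also lies strictly below the right side of (4), which was suggested in [1] as an approximation.

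**Corollary 2.** *Let $W$ have two inputs and at least four outputs, with distinct likelihood ratios. Let $0<R<C$ be a rate at which a maximizing $P$ has $\rho<1$. Let $q=\log W+\theta f$, where $f\notin\mathcal N+\mathbb R\log W$. Then for all small $|\theta|$,*

$$\sup_P\overline E^q(R,P)=E(R),\qquad\text{whereas}\qquad E(R)-E^q(R)=\Theta(\theta^2).$$

*Proof.* We have $\varepsilon(q)=\Theta(|\theta|)$. The constants in (6) depend only on bounds for $P$, $V$, $\rho$, $E_{sp}$ and the separation of the rows and columns of $V$. They are therefore uniform on the compact set $\{P:E_{sp}(R,P)\ge E(R)/2\}$. Combine (6) with Propositions 1 and 2. ∎

### D. A Bound on the Mismatch Capacity

Let $L=\max_{x,y,y'}|q(x,y)-q(x,y')|$, and assume $L>0$.

**Theorem 3.** *Let $B$ be a channel such that $D(mB\|PW)\le D(mW\|PW)$ for all input distributions $m$. Then*

$$C_q(P)\le I(P,W)-\frac{|\mathbb E_Bq-\mathbb E_Wq|_+^2}{2L^2}.$$

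**Corollary 3.** *Let $W$ have two inputs and at least four outputs, with distinct likelihood ratios. Then $C_q<C$ on an open half-space of metrics whose boundary contains $\log W$. In contrast, $\overline C_q=C$ on a neighborhood of $\log W$.*

## V. Proof of Theorem 1

Below, $K$ and $c$ are positive constants that depend only on $(W,P,R)$ and may change from line to line.

Fix $\delta\in[0,E_{sp}/2]$ with $\delta\ge E_{sp}-E^q(R,P)$. By Section II there are constant composition codes $\mathcal C_n$ with $\log|\mathcal C_n|=nR+o(n)$ and maximal error probability at most

$$p_n=e^{-n(E_{sp}-\delta)+o(n)}.$$

Let $\mathbf X$ be uniform on $\mathcal C_n$, and put $G(\mathbf y)=\max_{\mathbf x\in\mathcal C_n}q(\mathbf x,\mathbf y)$. The first lemma does not use the rank condition.

**Lemma 1.** *For an arbitrary output $\mathbf Y$, jointly distributed with $\mathbf X$, let*

$$\Lambda=n\delta+D(P_{\mathbf Y|\mathbf X}\|V^n|P_{\mathbf X})+\mathbb E|i(\mathbf X,\mathbf Y)-nR|.$$

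*Then*

$$H(\mathbf X|\mathbf Y)\le K\Lambda+o(n),\qquad \mathbb E[G(\mathbf Y)-q(\mathbf X,\mathbf Y)]\le K\|q\|_\infty\Lambda+o(n).$$

*Proof.* Let $\sigma$ be an independent uniform ordering of the coordinates. Replace the first $k$ outputs in this order by fresh outputs of $W$. Let $\chi_k$ be the resulting error probability given $(\mathbf X,\mathbf Y,\sigma)$. Let $T$ be the least $k$ with $\chi_k\le1/n$. It exists for large $n$, since $\chi_n\le p_n$.

From $\mathbf Y,\sigma,T$ and the $T$ fresh symbols, one recovers $\mathbf X$ with error probability at most $1/n$. Fano's inequality gives $H(\mathbf X|\mathbf Y)\le\mathbb ET\log|\mathcal Y|+o(n)$. Also, some change of at most $T$ outputs makes $\mathbf X$ a maximizer of the metric. Hence $G(\mathbf Y)-q(\mathbf X,\mathbf Y)\le4\|q\|_\infty T$. It remains to bound $\mathbb ET$.

Let $\Omega_k$ be the sum of $\log[W(Y_j|X_j)/V(Y_j|X_j)]$ over the last $n-k$ coordinates in the order $\sigma$. Put

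$$F=(\Omega_{T-1}-\log p_n)\mathbf 1\{T\ge1\}.$$

If $\mathbf Y$ were drawn from $V^n$, we would have $\mathbb E[e^{\Omega_k}\chi_k]\le p_n$ for every $k$. Since $\chi_{T-1}>1/n$, we would then have $\mathbb Ee^F\le1+n^2$. The variational formula for divergence gives, under the actual law,

$$\mathbb EF\le D(P_{\mathbf Y|\mathbf X}\|V^n|P_{\mathbf X})+\log(1+n^2).$$

Hoeffding's inequality for sampling without replacement gives $\mathbb E\max_k|\Omega_k-(1-k/n)\Omega_0|=o(n)$. By (1), $\Omega_0=\rho(i(\mathbf X,\mathbf Y)-nR)-nE_{sp}+o(n)$. Therefore

$$\mathbb EF\ge E_{sp}\,\mathbb ET-n\delta-\rho\,\mathbb E|i(\mathbf X,\mathbf Y)-nR|-o(n).$$

Together these give $\mathbb ET\le K\Lambda+o(n)$. ∎

We apply Lemma 1 to outputs generated sequentially. Each $Y_k$ is drawn once, from a channel $A_k(\cdot|X_k)$. The order and the channels may depend on earlier outputs and on side information. Running the same rule with $V$ in place of every $A_k$ produces $V^n$. By the chain rule and data processing,

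$$D(P_{\mathbf Y|\mathbf X}\|V^n|P_{\mathbf X})\le\mathcal D:=\mathbb E\sum_kD\big(A_k(\cdot|X_k)\|V(\cdot|X_k)\big). \tag{9}$$

Now assume the rank condition, and let $\delta>0$ be small. Without changing the decoder, we may normalize the metric so that

$$q=s\,i+\varepsilon f,\qquad |s|\le K,\qquad \|f\|=1,\qquad f\perp\mathcal N+\mathbb Ri.$$

Let $B$ be either $V$ or $B_1(y|x)=V(y|x)+\sqrt\delta\,f(x,y)/P(x)$. Both channels have entries bounded below and uniformly independent rows. Both satisfy $PB=Q$ and $\mathbb E_Bi=R$. Moreover,

$$\mathbb E_{B_1}q-\mathbb E_Vq=\varepsilon\sqrt\delta. \tag{10}$$

**Lemma 2.** *For each of these channels $B$ there is an output $\mathbf Y$ whose law is exactly $Q^n$, and for which*

$$\Lambda+\mathbb E|q(\mathbf X,\mathbf Y)-n\mathbb E_Bq|\le Kn\delta\log^K(1/\delta)+o(n).$$

*Proof.* **Step 1: correcting one symbol.** Let $m$ be an input distribution with $u=\|m-P\|\le u_0$, where $u_0$ is a small constant. Put $z=Q-mB$ and $\Gamma_0(x,y)=z(y)/|\mathcal X|$. Let $i^\perp$ be the component of $i$ orthogonal to $\mathcal N$. Define

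$$\Gamma=\Gamma_0-\frac{\langle\Gamma_0,i\rangle}{\|i^\perp\|^2}\,i^\perp,\qquad B^m(y|x)=B(y|x)+\frac{\Gamma(x,y)}{m(x)}.$$

The matrix $\Gamma$ has zero row sums and column sums $z$. Hence $B^m$ is a channel, and

$$mB^m=Q,\qquad \|B^m-B\|\le Ku,\qquad \langle\Gamma,i\rangle=\langle\Gamma,f\rangle=0.$$

For any input distribution $\tilde m=m+v$ and any positive channel $A$, Taylor's formula gives

$$D(\tilde mA\|mA)=\int_0^1(1-\lambda)\sum_y\frac{(vA)(y)^2}{((m+\lambda v)A)(y)}\,d\lambda. \tag{11}$$

For $A=B$ this is at least $c\|v\|^2$, by independence of the rows. Replacing $B$ by $B^m$ changes it by $O(u\|v\|^2)$. So there is a constant $K_1$ such that

$$D(\tilde mB^m\|mB^m)\le(1+K_1u)\,D(\tilde mB\|mB)\quad\text{for all }\tilde m. \tag{12}$$

Decrease $u_0$ so that $K_1u_0\le1$.

**Step 2: the rounds.** Let $S_0=\{1,\dots,n\}$. In round $j$, visit the coordinates $k\in S_{j-1}$ in order. Let $m_k$ be the posterior of $X_k$ given the transcript so far, and put $u_k=\|m_k-P\|$. Set $\beta_k=K_1u_k$ if $u_k\le u_0$, and $\beta_k=1$ otherwise.

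- With probability $\beta_k$, postpone $k$ by placing it in $S_j$.
- Otherwise, emit $Y_k\sim B^{m_k}(\cdot|X_k)$.

The transcript records these decisions and the emitted symbols. The decisions use independent randomness, so they carry no further information about $\mathbf X$. Every emitted symbol has law $Q$ given the past. Define

$$U_j=\mathbb E\sum_{k\in S_{j-1}}u_k^2,\qquad t_j=\mathbb E|S_j|/n,$$

where $u_k$ refers to the visit in round $j$. Since $\beta_k\le Ku_k$, the Cauchy–Schwarz inequality gives

$$t_j\le K\sqrt{t_{j-1}U_j/n}. \tag{13}$$

**Step 3: a hypothetical completion.** Suppose that we stop after round $j$ and fill $S_j$ using $B$. For this output,

$$\mathcal D\le K(n\delta+U_1+\dots+U_j). \tag{14}$$

We claim that, for $\varphi\in\{i,f\}$,

$$\mathbb E|\varphi(\mathbf X,\mathbf Y)-n\mathbb E_B\varphi|\le\mathbb E\sum_{k\text{ emitted}}|\langle\Gamma_k,\varphi\rangle|+o(n), \tag{15}$$

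where $\Gamma_k$ is the correction used at $k$. By Step 1, the sum on the right is zero.

To prove (15), put $w_k(x)=\sum_y(B^{m_k}-B)(y|x)\varphi(x,y)$. Up to a martingale with $n$ bounded increments, $\varphi(\mathbf X,\mathbf Y)$ equals $n\mathbb E_B\varphi+o(n)+\sum_kw_k(X_k)$, where the sum is over emitted coordinates. Here we used the constant composition of the code.

The rows of $B^{m_k}$ are uniformly independent. So $w_k(x)=\sum_yB^{m_k}(y|x)g_k(y)$ for a bounded function $g_k$ determined by the past transcript. Consider the sums

$$\sum_k[g_k(Y_k)-w_k(X_k)],\qquad\sum_k[g_k(Y_k)-\langle\Gamma_k,\varphi\rangle].$$

The first is a martingale given $\mathbf X$. The second is a martingale with respect to the transcript alone. Both are $O(\sqrt n)$ in $L^2$, and subtracting them proves (15).

Let $\mathcal T_j$ be the transcript after round $j$, and put $J_j=\mathbb ED(P_{\mathbf Y_{S_j}|\mathcal T_j}\|Q^{S_j})$. The emitted symbols have conditional law $Q$, so the chain rule gives

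$$J_j=\mathcal D+\mathbb Ei(\mathbf X,\mathbf Y)-I(\mathbf X;\mathcal T_j,\mathbf Y_{S_j}).$$

The mutual information is at least $\log|\mathcal C_n|-H(\mathbf X|\mathbf Y)$. Lemma 1, (9), (14) and (15) now yield

$$J_j\le K(n\delta+U_1+\dots+U_j)+o(n). \tag{16}$$

**Step 4: controlling the next round.** During round $j+1$, consider hypothetical $B$-outputs $\mathbf Z$ at the coordinates not yet visited in that round. Let $\Psi$ be the divergence of their law, given the current transcript, from the corresponding power of $Q$. Initially $\mathbb E\Psi=J_j$, and at the end of the round $\Psi=0$.

Condition on the transcript just before visiting $k$, and let $M$ be the set of coordinates that follow $k$. Before the visit,

$$\Psi=D(P_{\mathbf Z_M}\|Q^M)+I(Z_k;\mathbf Z_M)+D(m_kB\|Q).$$

After the visit, its mean is

$$D(P_{\mathbf Z_M}\|Q^M)+(1-\beta_k)I(Y_k;\mathbf Z_M).$$

If $\beta_k<1$, apply (12) with $\tilde m$ equal to the posterior of $X_k$ given $\mathbf Z_M$. This gives $(1-\beta_k)I(Y_k;\mathbf Z_M)\le I(Z_k;\mathbf Z_M)$. So in all cases $\Psi$ decreases in mean by at least $D(m_kB\|PB)\ge cu_k^2$. Summing over the round,

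$$U_{j+1}\le KJ_j. \tag{17}$$

**Step 5: iteration.** Use $N=\lceil\log_2\log(1/\delta)\rceil$ rounds. By (13), (16) and (17), for large $n$ we have

$$U_1+\dots+U_N\le n\kappa,\qquad t_j\le\sqrt{t_{j-1}\kappa},$$

where $\kappa=K^{N+2}\delta\ge\delta$. Consequently

$$t_N\le\kappa^{1-2^{-N}}\le\kappa\,\delta^{-2^{-N}}\le e\kappa,\qquad \kappa\le K\delta\log^K(1/\delta).$$

Finally, fill $S_N$ with independent symbols of law $Q$ instead of using $B$. This adds at most $Knt_N$ to the bounds (14) and (15), and it makes $\mathbf Y$ exactly $Q^n$-distributed. ∎

We can now prove (5). Lemma 2 for $B_1$ gives

$$\mathbb E_{Q^n}G\ge n\mathbb E_{B_1}q-Kn\delta\log^K(1/\delta)-o(n).$$

Lemmas 1 and 2 for $V$ give

$$\mathbb E_{Q^n}G\le n\mathbb E_Vq+Kn\delta\log^K(1/\delta)+o(n).$$

By (10), $\varepsilon\le K\sqrt\delta\log^K(1/\delta)$ for every small positive $\delta\ge E_{sp}-E^q(R,P)$. This inequality fails at $\delta=c\varepsilon^2/\log^{2K}(e/\varepsilon)$ when $c$ is small enough, which proves (5). The refinement (6) is proved in Appendix A. ∎

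## VI. Concluding Remarks

For positive channels, Corollary 1 determines when mismatched decoding is optimal at every rate strictly between the critical rate and capacity. Theorem 1 gives the order of the loss.

We have not determined $E^q(R)$ itself, and the logarithm in (5) remains outside the case covered by (6). At low rates, or for a large mismatch, the bound of [1] may be the smaller one, and the minimum of the two should be used. Unlike [1], we do not treat channels with zero transition probabilities.

Our result at capacity is partial, and the criterion there must be different. In Lapidoth's example [8] of two unequal parallel binary symmetric channels with the Hamming metric, product codes achieve $C$ although $\varepsilon(q)>0$. Theorem 1 shows that no code attains the sphere-packing exponent in that example at a positive rate below capacity where the rank condition holds.

## Appendix

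### A. Proof of (6)

We construct a correction that satisfies (12) with $u^2$ in place of $u$.

Write $\tilde m=m+(v,-v)$, where $v$ is now a scalar in $[v_-,v_+]=[-m(0),m(1)]$. By (11), $\psi(A,v)=D(\tilde mA\|mA)/v^2$ is smooth, and it is bounded below for $A$ near $B$. For a matrix $\Gamma$ with zero row sums, let $h_\Gamma(v)$ be the derivative of $\psi(B+\tau\Gamma/m,v)$ at $\tau=0$.

If the column sums of $\Gamma$ also vanish, then

$$h_\Gamma(v)=\frac1{m(0)m(1)}\sum_y\Gamma(0,y)\frac{\log(1+vl_y)}v,\qquad l_y=\frac{B(y|0)-B(y|1)}{(mB)(y)}.$$

Restrict such $\Gamma$ to four outputs with distinct $l_y$. We obtain a three-dimensional space of functions

$$h(v)=\int\frac{\zeta(l)}{1+vl}\,dl,$$

where $\zeta$ is a step function with three steps.

A nonzero $h$ in this space cannot have three zeros $v_1,v_2,v_3\in[v_-,v_+]$, counted with multiplicity. Otherwise, by partial fractions, $\zeta$ would be orthogonal to $p(l)/\prod_j(1+v_jl)$ for every polynomial $p$ of degree at most two. This is impossible, since $p$ can be chosen to have the sign of $\zeta$.

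It follows that the two values $h(v_\pm)$ can be prescribed arbitrarily. It also follows that there is a $\Gamma^*$ in this space with

$$h_{\Gamma^*}(v_\pm)=0,\qquad h_{\Gamma^*}(v)\le-(v-v_-)(v_+-v). \tag{18}$$

The bounds involved are uniform for $(m,B)$ near $(P,V)$, by continuity.

Start with the matrix $\Gamma$ of Step 1. Add an element of this space, of norm $O(u)$, to make $h_\Gamma(v_\pm)=0$. Then $|h_\Gamma(v)|\le Ku(v-v_-)(v_+-v)$. Adding $Ku\Gamma^*$ makes $h_\Gamma\le0$ everywhere and keeps the endpoint zeros.

The new channel $B^m$ still has $mB^m=Q$ and $\|B^m-B\|\le Ku$. By Taylor's theorem,

$$D(\tilde mB^m\|mB^m)\le(1+K_1u^2)D(\tilde mB\|mB).$$

The endpoint zeros imply that $I(m,B+\tau\Gamma/m)$ is stationary at $\tau=0$. That is, $\langle\Gamma,\log(B/mB)\rangle=0$. Therefore

$$|\langle\Gamma,i\rangle|\le Ku(u+\sqrt\delta),\qquad|\langle\Gamma,f\rangle|\le Ku.$$

Now use only two rounds. The first is unchanged, so $U_1\le Kn\delta$ and $t_1\le K\sqrt\delta$ for large $n$. In the second, use the new correction, with $\beta_k=K_1u_k^2$ when $u_k\le u_0$.

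Step 4 still applies and gives $U_2\le Kn\delta$. Hence $t_2\le KU_2/n\le K\delta$. The right side of (15) is at most $Kn\delta$ for $i$. For $f$ it is at most $K\sqrt{nt_1U_2}+o(n)\le Kn\delta^{3/4}$.

The final comparison in Section V now gives $\varepsilon\sqrt\delta\le K(\delta+\varepsilon\delta^{3/4})$. For small $\delta$ this implies $\delta\ge c\varepsilon^2$. ∎

### B. Proof of Theorem 2

**Sufficiency.** Put $U=[X]_s$. Give each class $u$ a fixed block of about $nP_U(u)$ coordinates. On that block, draw the codewords uniformly with type close to $P_{X|U=u}$. On such a code, $q$-decoding is ML decoding. The standard random coding exponent of this ensemble [3] is

$$\min_A\ D(A\|W|P)+|I(X;Y|U)-R|_+.$$

By (8), $P_{X|U=u}V=Q$ for every $u$. Data processing then gives $I(X;Y|U)\ge\mathbb E_Ai$. Since $\rho\le1$, (2) shows that the exponent is at least $E_{sp}$.

**Necessity.** Take $\delta=0$ in Section V. Constants may now also depend on $q$.

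**Step 1: choosing a window.** In *experiment* $(\alpha,p)$, each $V$-output is revealed with probability $1-\alpha$, and each input symbol is revealed with probability $p$, all independently. Let

$$\xi_n(\alpha,p)=\frac1n\sum_k\mathbb E\,\big\|P(X_k=\cdot\mid\text{observations at coordinates other than }k)\big\|^2.$$

This lies in $[0,1]$, decreases in $\alpha$ and increases in $p$. For nested experiments, the difference of the two values is the mean squared distance between the posteriors.

Pass to a subsequence on which $\xi_n\to\xi$ at all rational arguments, and use rational parameters below. Put $\xi(\alpha)=\lim_{p\downarrow0}\xi(\alpha,p)$.

Fix a small $\eta>0$. Since $\xi(\alpha)$ is bounded and monotone, some $\ell\in(0,1/2)$ has $\xi(\eta\ell)-\xi(\ell)\le\eta^2$. Hence there is $p_1\in(0,1)$ such that

$$\xi(\eta\ell,p_1)-\xi(\ell,p)\le2\eta^2\quad\text{for all }0<p\le p_1/2. \tag{19}$$

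Put $r=\frac12p_1\min_{x,y}V(y|x)$. Call a quantity *negligible* if, divided by $n$, it vanishes as first $n\to\infty$ and then $p\to0$.

Let $\mathcal F$ be the observations in experiment $(\ell,p)$, and let $S$ be the set of unrevealed outputs. Let $m_k$ be the posterior of $X_k$ given $\mathcal F$.

For bounded $\mathcal F$-measurable functions $w_k$,

$$\mathbb E\Big|\sum_{k\in S}\big(w_k(X_k)-\langle m_k,w_k\rangle\big)\Big|\ \text{ is negligible.} \tag{20}$$

To see this, raise $p$ to $2p$. The additional samples estimate $\sum_kw_k(X_k)$ to within $O(\sqrt{n/p})$ in $L^2$. So this sum is equally close to its new posterior mean. The new and old posteriors differ, in average mean square, by at most $\xi_n(\ell,2p)-\xi_n(\ell,p)+O(p)$. This vanishes in the stated limit.

**Step 2: perturbing the window.** Choose $\mathcal F$-measurable matrices $\Delta_k$, $k\in S$, with entries in $[-1,1]$ and zero row sums, such that

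$$m_k\Delta_k=0,\qquad\sum_{k\in S}\langle m_k\times\Delta_k,i\rangle=0.$$

Among these, take the ones that maximize $g=\sum_{k\in S}\langle m_k\times\Delta_k,q\rangle$. Linear programming duality gives

$$g=\min_s\sum_{k\in S}\ \min_{h\in\mathcal N}\sum_{x,y}m_k(x)\,|q-s\log W-h|(x,y).$$

Let $\omega_s(x,x')$ be the oscillation of (7) over $y$, and put $\nu=|S|^{-1}\sum_{k\in S}m_k\otimes m_k$. An oscillation is bounded by the $\ell_1$ norm, so

$$g\ge\tfrac12|S|\min_s\mathbb E_\nu\omega_s. \tag{21}$$

Let $\mathbf Y^B$ complete the revealed outputs by using $B_k=V+r\Delta_k$ on $S$. Let $\mathbf Y^V$ complete them by using $V$. Let $J_B$ and $J_V$ be the mean divergences of the respective outputs on $S$, given $\mathcal F$, from $Q^S$.

By (20), $\mathbb E|i(\mathbf X,\mathbf Y)-nR|$ is negligible for both outputs. Also,

$$I(\mathbf X;\mathcal F)\le\mathbb E\sum_{k\notin S}i(X_k,Y_k)+pn\log|\mathcal X|.$$

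The chain rule therefore bounds each of $J_B,J_V$ by

$$\mathcal D+\mathbb Ei(\mathbf X,\mathbf Y)-\log|\mathcal C_n|+H(\mathbf X|\mathbf Y)+pn\log|\mathcal X|.$$

By Lemma 1, $J_V$ is negligible, and $J_B\le K\ell r^2n$ up to a negligible term.

**Step 3: comparing the outputs.** Let $S'$ retain each element of $S$ with probability $1-2\eta$. Let $J'$ be defined as $J_B$, but for the outputs on $S'$.

Start from $V$-outputs on $S$, each retained with probability $1-\eta$. Their divergence is at most $J_V$. Replace them one at a time by $B_k$-outputs retained with probability $1-2\eta$. At coordinate $k$, this replaces

$$(1-\eta)\mathbb ED(\tilde m_kV\|Q)\quad\text{by}\quad(1-2\eta)\mathbb ED(\tilde m_kB_k\|Q),$$

where $\tilde m_k$ is the posterior given $\mathcal F$ and the other retained outputs. Since $\tilde m_kB_k-\tilde m_kV=r(\tilde m_k-m_k)\Delta_k$, Taylor's theorem and Pinsker's inequality give

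$$D(\tilde m_kB_k\|Q)\le(1+\eta)D(\tilde m_kV\|Q)+Kr^2\|\tilde m_k-m_k\|^2/\eta.$$

The other retained outputs can be simulated from a refinement of $\mathcal F$ to experiment $(\eta\ell,p_1)$. Indeed, by the choice of $r$, each $B_j$ is a mixture that uses $V$ with probability $1-p_1/2$, and otherwise uses a channel applied to a revealed input. Thus (19) gives $\mathbb E\sum_{k\in S}\|\tilde m_k-m_k\|^2\le2\eta^2\ell n+o(n)$. Hence $J'\le K\eta\ell r^2n$, up to a negligible term.

Apply Marton's coupling conditionally on $(\mathcal F,S')$, placing $S'$ first. The function $G$ is Lipschitz in Hamming distance. So, up to negligible terms,

$$\mathbb EG(\mathbf Y^B)-\mathbb EG(\mathbf Y^V)\le K\big(\sqrt{\ell nJ'}+\sqrt{\eta\ell nJ_B}\big)\le K\sqrt\eta\,\ell rn.$$

On the other hand, $\mathbb EG(\mathbf Y^B)\ge\mathbb Eq(\mathbf X,\mathbf Y^V)+r\,\mathbb Eg$. Lemma 1 gives $\mathbb EG(\mathbf Y^V)\le\mathbb Eq(\mathbf X,\mathbf Y^V)+o(n)$. Therefore

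$$\mathbb Eg\le K\sqrt\eta\,\ell n+\text{a negligible term}. \tag{22}$$

**Step 4: passing to the limit.** Let $\eta\to0$. For each $\eta$, take $p$ so small and $n$ so large that all negligible terms are $o(\ell n)$. The following then hold in probability:

- the marginals of $\nu$ tend to $P$, because $S$ is a random set;
- $\sum_{x'}\nu(x,x')V(\cdot|x')\to P(x)Q$, because $\mathbb E\sum_{k\in S}D(m_kV\|Q)\le J_V$;
- $\min_s\mathbb E_\nu\omega_s\to0$, by (21) and (22).

Let $\nu^*$ be a limit point of realizations with these three properties. Since $R>0$, some row of $V$ differs from $Q$. The second property therefore forces $\nu^*$ to give mass at least $c_0>0$ to pairs with different rows of $W$. Here $c_0$ depends only on $(P,V)$.

For such pairs, $\omega_s\to\infty$ as $|s|\to\infty$. So the minimizing values of $s$ stay bounded, and $\nu^*$ is supported on $\sim_s$ for some real $s$. Summing the second property over a class $u$ gives

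$$\sum_{x'\in u}P(x')V(\cdot|x')=P(u)Q.$$

This is the independence in (8). If $s>0$ for some limit point, we are done.

**Step 5: excluding $s\le0$.** Suppose otherwise, and fix $\gamma>0$. By compactness, far enough along the sequence the following holds with probability at least $1/2$. There is an $s=s(\mathcal F)\le0$ for which

$$\nu\{x\ne x'\}\ge c_0/2,\qquad\nu\{x\not\sim_sx'\}\le\gamma.$$

Draw $\mathbf X'$ from the posterior given $\mathcal F$, conditionally independently of $\mathbf X$. Call $k\in S$ *bad* if $X_k\not\sim_sX'_k$. With probability at least $c_0/8$, we have $\mathbf X\ne\mathbf X'$ and at most $4\gamma|S|/c_0$ bad coordinates. Fill the bad coordinates with uniform symbols, and fill the rest of $S$ by sending $\mathbf X$ through $W$.

Condition on $\mathcal F$, on the unordered pair $\{\mathbf X,\mathbf X'\}$, and on the bad outputs. The two codewords are equally likely to have been sent. Their metric difference is a constant plus $s$ times their log-likelihood ratio. Since $s\le0$, the decoder errs with probability at least $1/2$.

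Compare this experiment with the one in which all outputs come from $W$ and $\mathbf X'$ is drawn by the same rule. On the event above, the log-likelihood ratio is at most $n[(1-\ell)E_{sp}+K\gamma\ell]+o(n)$, outside a set of vanishing probability. Hence

$$p_n\ge c\,\exp\{-n[(1-\ell)E_{sp}+K\gamma\ell]-o(n)\}.$$

For $K\gamma<E_{sp}$ this contradicts $\delta=0$. ∎

### C. Proofs of Propositions 1 and 2

In both proofs, $q-(1+\rho)i-f\in\mathcal N$. So the metric constraint reads

$$(1+\rho)\,\mathbb E[i(\tilde X,Y)-i(X,Y)]\ge\mathbb E[f(X,Y)-f(\tilde X,Y)]. \tag{23}$$

*Proposition 1.* Put $D_1=D(P_{Y|X}\|V|P)$ and $D_2=\mathbb ED(P_{\tilde X|Y}\|\pi_Y)$. Then $I(\tilde X;Y)=\mathbb Ei(\tilde X,Y)+D_2$. Using (2) and $|t|_+\ge\rho t$, the objective in (3) is at least

$$E_{sp}+D_1+\rho D_2+\rho\,\mathbb E[i(\tilde X,Y)-i(X,Y)].$$

Compare $P_{XY}$ successively with $P\times V$, with $P_Y\times\pi$ and with $P_{\tilde XY}$. Pinsker's inequality gives

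$$\|P_{XY}-P_{\tilde XY}\|_1\le2\sqrt{2D_1}+\sqrt{2D_2}.$$

Apply (23) and minimize over $D_1,D_2\ge0$. The loss is at most

$$\frac{2\rho^2+\rho/2}{(1+\rho)^2}\|f\|_\infty^2\le\|f\|_\infty^2.\qquad∎$$

*Proposition 2.* Let $\mu=P_{\tilde X|XYZ}$ and $m_Z=P_{\tilde X|Z}=P_{\tilde X|XZ}$. Then $I(\tilde X;Y|X,Z)=\mathbb ED(\mu\|m_Z)$, and

$$R+I(\tilde X;Y|X,Z)\ge I(\tilde X;X,Y,Z)=\mathbb ED(\mu\|\pi_Y)+\mathbb Ei(\tilde X,Y).$$

By (2), the objective in (4) is at least

$$E_{sp}+\rho\,\mathbb ED(\mu\|\pi_Y)+(1-\rho)\mathbb ED(\mu\|m_Z)+\rho\,\mathbb E[i(\tilde X,Y)-i(X,Y)].$$

Let $\hat y(Z)$ minimize $\|m_Z-\pi_y\|_1$ over $y$, and put $p=\Pr\{Y\ne\hat y(Z)\}$. By Pinsker's inequality and the triangle inequality, the two divergence terms sum to at least

$$\tfrac12\rho(1-\rho)\,\mathbb E\|m_Z-\pi_Y\|_1^2\ge\rho(1-\rho)d^2p/8.$$

The pairs $(X,\hat y(Z))$ and $(\tilde X,\hat y(Z))$ have the same law. So the right side of (23) is at least $-4\|f\|_\infty p$. The assumed bound on $\|f\|_\infty$ makes the total at least $E_{sp}$. ∎

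### D. Proofs of Theorem 3 and Corollary 3

*Theorem 3.* Put $Q_0=PW$. Take codes with rates tending to $R$, types tending to $P$, and vanishing error probability. Let $\mathbf Y^W$ and $\mathbf Y^B$ be their outputs over $W$ and $B$. By Fano's inequality,

$$D(P_{\mathbf Y^W}\|Q_0^n)\le n(I(P,W)-R)+o(n).$$

Replace $W$ by $B$ one coordinate at a time. Each replacement changes the divergence by $\mathbb E[D(mB\|Q_0)-D(mW\|Q_0)]\le0$, where $m$ is the posterior of that input given the other outputs. So the same bound holds for $\mathbf Y^B$.

The function $G$ is $L$-Lipschitz in Hamming distance. Marton's coupling, applied to both outputs, gives

$$\mathbb EG(\mathbf Y^B)-\mathbb EG(\mathbf Y^W)\le nL\sqrt{2(I(P,W)-R)}+o(n).$$

Finally, $\mathbb EG(\mathbf Y^B)\ge n\mathbb E_Bq-o(n)$, while reliable decoding gives $\mathbb EG(\mathbf Y^W)=n\mathbb E_Wq+o(n)$. ∎

*Corollary 3.* Let $P$ be the unique capacity-achieving input. Construct $\Gamma^*$ as in (18), for the pair $(P,W)$. It is nonzero, and its endpoint zeros give $\langle\Gamma^*,\log W\rangle=0$.

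For small $\tau>0$, the channel $A=W+\tau\Gamma^*/P$ satisfies $D(mA\|Q_0)\le(1+K\tau^2)D(mW\|Q_0)$ for all $m$. By convexity,

$$B=(1-K\tau^2)A+K\tau^2Q_0$$

satisfies the hypothesis of Theorem 3. Also, $\mathbb E_Bq-\mathbb E_Wq=\tau\langle\Gamma^*,q\rangle+O(\tau^2)$. Thus $\langle\Gamma^*,q\rangle>0$ implies $C_q(P)<C$. Every other input distribution has mutual information below $C$, so $C_q<C$.

As $R\uparrow C$ with this $P$, we have $\rho\to0$, and $d$ tends to a positive limit. So for $q$ in a fixed neighborhood of $\log W$, Proposition 2 shows that the right side of (4) is positive at all rates below $C$. Hence $\overline C_q=C$. ∎
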